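# Large Superspins and Slower-than-Power-Law Relaxation in Random Spin Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the conserved spin density relaxes more slowly than any power law in interacting $XX+YY$ chains of randomly positioned spins. Zhao, Garratt, and Moore inferred such relaxation from a numerical excited-state renormalization group. We treat couplings $r^{-\alpha}$ with any $\alpha>0$, truncated at any finite range beyond the nearest neighbors. For Poisson positions, the disorder- and time-averaged infinite-temperature autocorrelation function is at least $\exp(-A\sqrt{\log t\,\log\log t})$ at all late times. With a hard core $\delta$, the same bound holds up to times $\exp(\delta^{-c})$. No assumption is made about level statistics or about a flow to strong randomness. The bound comes from rare superspins of large magnetization $m$, which can reverse only at order $m^2$ in perturbation theory. For untruncated interactions in $d<\alpha$ dimensions, we prove a lower bound of order $t^{-d/\alpha}/\log t$, which excludes a diffusive tail in dipolar chains and planes with Poisson positions.

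## I. Introduction

Rydberg atoms and solid-state defects realize spin systems whose only source of disorder is the position of the spins [1, 2]. The decay of a local polarization is among the most accessible probes of their dynamics. It is difficult to predict at late times, because these systems are interacting and have no small parameter.

Zhao, Garratt, and Moore [3] studied this decay with an excited-state real-space renormalization group (RSRG-X). Their effective degrees of freedom are *superspins*, doublets of opposite magnetization formed by several spins; related objects appear in Refs. [4, 5]. For the dipolar chain with next-nearest-neighbor interactions, their numerics indicate decay slower than any power law, consistent with $1/\log^2t$. For untruncated interactions they find subdiffusive decay at accessible sizes and leave the asymptotic form open.

In this work, we prove slower-than-power-law relaxation for chains of every finite range beyond the nearest neighbors, in the absence of a hard core. Rare-region arguments in one dimension usually give only power laws, since a region of $n$ spins has a probability and a lifetime that are both exponential in $n$ [6]. We show that spin conservation changes this balance: up to logarithms, the lifetime of a superspin is exponential in $n^2$.

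Earlier rigorous work on slow dynamics concerns other settings. Weak bonds and heavy-tailed fields give algebraic light cones [7, 8], and sparse interactions or strong random fields give subdiffusion [9, 10]. Many-body localization has recently been proved for random-field chains under an assumption on level attraction [11, 12], and without that assumption for an Ising chain with very heavy-tailed weak links [12]. Our models have no fields, and their weak bonds are extremely rare: a nearest-neighbor coupling below $J$ has probability of order $\exp(-J^{-1/\alpha})$.

We borrow two general ideas. Strong local terms can be dressed into almost conserved operators, as in prethermalization theory [13, 14] and in Ref. [8]. Tunneling can be bounded by tracking a weight function, in the spirit of Combes and Thomas [15]. To our knowledge, the $m^2$ lifetime bound, the cluster that realizes it in a pure $XX+YY$ chain, and the resulting decay bound are new.

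Section II defines the models and states the results. Section III reviews how slow operators bound autocorrelations. In Sec. IV we bound the lifetime of a superspin, and in Sec. V we construct large superspins and prove the main result. Section VI treats untruncated interactions, and Sec. VII lists open questions.

## II. Overview

### A. Models

We consider
$$
H=\sum_{(j,k)}J_{jk}h_{jk},\qquad h_{jk}=\tfrac12(X_jX_k+Y_jY_k),\qquad J_{jk}=|x_j-x_k|^{-\alpha}. \tag{1}
$$
The factor $\frac12$ relative to Ref. [3] only rescales time. The Hamiltonian commutes with $M=\frac12\sum_jZ_j$ and with the global spin flip.

In the *range-$R$ chain*, $N$ spins are placed uniformly on a ring of length $N$, subject to a hard core $\delta\in[0,\frac12]$. They are labeled in order, and only pairs with $|j-k|\le R$ interact. The next-nearest-neighbor model of Ref. [3] has $R=2$, $\alpha=3$, and $\delta=1/40$. As $N\to\infty$, any fixed set of spacings converges in total variation to independent variables $\delta+(1-\delta)\,\mathrm{Exp}(1)$. Their density lies between $e^{-3}$ and $2$ on $[\delta,2]$.

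In the *long-range model*, all pairs interact. The probed spin is at the origin of $\mathbb R^d$. The others form a Poisson process of unit density in a bounded region containing the unit ball.

Throughout, $A$ and $c$ denote positive constants that may change from line to line. These constants, and those implicit in $O(\cdot)$, depend only on $\alpha$, $R$, and $d$. The operator norm is $\|\cdot\|$.

### B. Autocorrelation Functions

The spin survival probability is $S_p(t)=\frac12+\frac12C(t)$, where
$$
C(t)=2^{-N}\mathrm{Tr}[Z_j(t)Z_j]=\int\cos(\omega t)\,\mu(d\omega),
$$
and $\mu$ is a probability measure. An overline denotes the disorder average. We remove oscillations by averaging over time:
$$
C_{\rm av}(t)=\frac2t\int_0^t\Big(1-\frac st\Big)C(s)\,ds=\int\frac{\sin^2(\omega t/2)}{(\omega t/2)^2}\,\mu(d\omega)\ \ge\ 0.9\,\mu\big([-t^{-1},t^{-1}]\big). \tag{2}
$$
We bound the right-hand side, so both theorems below also hold for the low-frequency spectral weight.

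**Theorem 1.** *Fix $\alpha>0$ and $R\ge2$. There are constants $A,c,t_0>0$ such that, if $t_0\le t\le\exp(\delta^{-c})$ and $N$ is sufficiently large, the range-$R$ chain satisfies*
$$
\overline{C_{\rm av}}(t)\ \ge\ \exp\!\Big(-A\sqrt{\log t\,\log\log t}\Big). \tag{3}
$$
*For $\delta=0$ there is no upper restriction on $t$.*

For $\delta=0$, it follows that no bound $\overline{S_p}(t)-\frac12\le\mathrm{const}\cdot t^{-\epsilon}$ with $\epsilon>0$ can hold in the thermodynamic limit. Either the survival probability fails to reach its thermal value, or it does so more slowly than every power law.

**Theorem 2.** *Fix $\alpha>d\ge1$. There are constants $c,t_0>0$, independent of the region occupied by the spins, such that for $t\ge t_0$ the long-range model satisfies*
$$
\overline{C_{\rm av}}(t)\ \ge\ c\,\frac{t^{-d/\alpha}}{\log t}. \tag{4}
$$

This excludes the diffusive tail $t^{-d/2}$ whenever $\alpha>2$. For dipolar interactions, the decay exponent is at most $1/3$ in one dimension and $2/3$ in two.

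### C. Mechanism

A superspin of magnetization $m$ reverses by exporting $2m$ units of spin. Each outside site can accept only one unit, so a typical unit must travel a distance of order $m$. Reversal therefore takes of order $m^2$ hops. If the superspin has a large gap, every hop is virtual and is suppressed by that gap.

We construct a superspin with $m\approx n$ from $O(n)$ spins whose positions need only inverse-polynomial precision. Such a cluster has probability $e^{-O(n\log n)}$ and lives for a time $e^{cn^2\log n}$. Eliminating $n$ gives Eq. (3).

## III. Slow Operators: A Review

We use a finite-time form of Mazur's bound [16]; see also Ref. [17]. Let $\langle O,O'\rangle=2^{-N}\mathrm{Tr}\,O^\dagger O'$, with norm $\|\cdot\|_2$.

**Lemma 1.** *For every operator $Q$,*
$$
\|Q\|_2\;\mu\big([-t^{-1},t^{-1}]\big)^{1/2}\ \ge\ |\langle Z_j,Q\rangle|-t\,\|[H,Q]\|. \tag{5}
$$

*Proof.* The map $\mathcal L=[H,\cdot\,]$ is self-adjoint, and $\mu$ is its spectral measure in the vector $Z_j$. Write $Q=Q_<+Q_>$, where $Q_<$ contains the frequencies $|\omega|\le1/t$. By Cauchy–Schwarz, $|\langle Z_j,Q_<\rangle|$ is at most the left-hand side of Eq. (5). Also, $|\langle Z_j,Q_>\rangle|\le\|Q_>\|_2\le t\|\mathcal LQ\|_2$. ∎

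Since $\mu$ is nonnegative in every realization, we may restrict the disorder average to any convenient event.

We also use the following form of degenerate perturbation theory [18, 19]. Let $H_0$ be Hermitian with kernel projector $P$, and let its other eigenvalues have modulus at least $g$. If $\|V\|/g$ is below an absolute constant, then the eigenvalues of $H_0+V$ in $(-g/2,g/2)$ are those of a Hermitian operator
$$
H_{\rm eff}=PVP-PVH_0^{-1}VP+O(\|V\|^3/g^2) \tag{6}
$$
on the range of $P$. Here $H_0^{-1}$ is the inverse on the complement of the kernel. The error constant is absolute, and $H_{\rm eff}$ inherits every symmetry shared by $H_0$ and $V$.

## IV. The Lifetime of a Superspin

Let $I$ be an interval of sites, and let $H_0$ be a Hamiltonian on $I$ that conserves the magnetization of $I$. Suppose its kernel is spanned by two states $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ of magnetization $\pm m$, with $m\ge2$. Suppose its other eigenvalues have modulus at least $G$. We call this doublet a superspin with gap $G$; its states need not be product states. Let $P=|{\Uparrow}\rangle\langle{\Uparrow}|\otimes\mathbb 1$.

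Let $\Lambda$ consist of the sites within $\lceil m^2\rceil$ steps of $I$. Up to a constant, write
$$
H=H_0+W+W'+H_{\rm out}.
$$
Here $W$ acts inside $\Lambda$, $W'$ crosses its boundary, and $H_{\rm out}$ acts outside. Both $W$ and $W'$ are sums of magnetization-conserving two-site terms of range at most $R$.

**Lemma 2.** *Suppose $\|W\|,\|W'\|\le w$ and $\rho:=2w/G\le\frac14$. Then there is an orthogonal projector $Q$ with*
$$
\|Q-P\|\le2\rho,\qquad\|[H,Q]\|\le12\,w\,\rho^{\nu},\qquad\nu=\frac{m^2}{2R}-1. \tag{7}
$$

The lemma places no condition on $H_{\rm out}$, and the surroundings may be thermal. We prove it in three steps.

### A. The Dressed Projector

Let $k=\lfloor m\rfloor$, and define the weighted magnetization
$$
\phi=\frac12\sum_x\max\{k-\mathrm{dist}(x,I),0\}\,Z_x ,
$$
where distance is counted in sites. It commutes with $H_0$ and $P$, and each term of $W$ changes it by at most $R$. The sites outside $I$ contribute at most $k(k-1)/2$ in modulus. On the range of $P$, therefore,
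$$
\phi\ \ge\ km-\tfrac12k(k-1)\ \ge\ \tfrac12m^2. \tag{8}
$$
Likewise, $\phi\le-m^2/2$ when the superspin is in the state $|{\Downarrow}\rangle$.

Let $\chi$ project onto $\phi>0$, and set $\tilde W=\chi W\chi$. On the range of $\chi$, the kernel projector of $H_0$ is $P$. On this range, let $Q$ be the spectral projector of $H_0+\tilde W$ for the interval $(-G/2,G/2)$. We extend $Q$ by zero on the complement. Expanding the resolvent gives $Q=\sum_{r\ge0}Q_r$, with
$$
Q_r=\oint_{|z|=G/2}\frac{dz}{2\pi i}\,\frac{\chi}{z-H_0}\Big(\tilde W\frac{\chi}{z-H_0}\Big)^r,\qquad\|Q_r\|\le\rho^r .
$$
Since $Q_0=P$, we have $\|Q-P\|\le2\rho\le\frac12$.

### B. Tunneling

Let $\Pi$ project onto $\phi\le R$. By Eq. (8), $\Pi Q_rP=0$ for $r<\nu$, so $\|\Pi QP\|\le2\rho^\nu$. The identity $Q=QP+Q(Q-P)$ gives
$$
\|\Pi Q\|\le2\rho^\nu+\tfrac12\|\Pi Q\|,\qquad\text{hence}\qquad\|\Pi Q\|\le4\rho^\nu .
$$
Because $Q$ commutes with $H_0+\tilde W$,
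$$
[H_0+W,Q]=(1-\chi)WQ-\mathrm{h.c.}
$$
A single term of $W$ can reach $\phi\le0$ only from $\phi\le R$, so $(1-\chi)W=(1-\chi)W\Pi$. Thus
$$
\|[H_0+W,Q]\|\le8w\rho^\nu. \tag{9}
$$

### C. Coupling to the Rest of the Chain

We claim that $Q_r$ acts only on sites within $k+rR$ steps of $I$. This holds for $r=0$. Expanding $[H_0+\tilde W,Q]=0$ and $Q^2=Q$ in powers of $\tilde W$ gives
$$
[H_0,Q_r]=-\chi[W,Q_{r-1}]\chi,\qquad Q_r=\sum_{s=0}^rQ_sQ_{r-s}.
$$
Set $P^\perp=\chi-P$ and $S_r=\sum_{0<s<r}Q_sQ_{r-s}$. These identities determine the blocks of the Hermitian operator $Q_r$:
$$
PQ_rP^\perp=P[W,Q_{r-1}]H_0^{-1}P^\perp,\qquad PQ_rP=-PS_rP,\qquad P^\perp Q_rP^\perp=P^\perp S_rP^\perp .
$$
The operators $P$, $\chi$, and $H_0^{-1}$ act within $k$ steps of $I$. A commutator with $W$ enlarges a support by at most $R$ steps. The claim follows by induction.

Now $W'$ acts only on sites more than $m^2-R$ steps from $I$, and $k\le m^2/2$. Hence $[W',Q_r]=0$ for $r\le\nu$, and $\|[W',Q]\|\le4w\rho^\nu$. Finally, $Q$ acts inside $\Lambda$ and so commutes with $H_{\rm out}$. Together with Eq. (9), this proves Lemma 2. ∎

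## V. Chains with Interactions Beyond the Nearest Neighbors

### A. Constructing a Large Superspin

Lemma 2 needs a doublet isolated from every other level of its cluster. The obvious candidates, the fully polarized states, have zero energy. Since $H$ is traceless in each magnetization sector, they lie in the middle of an exponentially large set of levels. The following lemma provides a suitable doublet.

**Lemma 3.** *Fix $\alpha>0$ and $R\ge2$. There is a constant $q$ such that, for every large $n$, some arrangement of $b\le(R+3)n+3$ spins has the following properties.*

1. *All spacings lie in $[n^{-q},n^q]$.*
2. *Its range-$R$ Hamiltonian has a doubly degenerate level with $M=\pm(n+\frac32)$.*
3. *This level is at least $n^{-q}$ away from the rest of the spectrum.*

The arrangement is a row of $n$ four-spin *seeds* followed by one *trimer*. Each seed carries a superspin-1. Weak links couple the seeds ferromagnetically, and the trimer pins their common orientation to the $Z$ axis.

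#### 1. The units

Set $\Omega=n^4$. A seed has spacings $1,\ \Omega^{-1/\alpha},\ 1$. For a pair of spins, write $|\pm\rangle=(|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle)/\sqrt2$. Appendix A establishes three facts about a seed.

(i) Its four highest states are a doublet with $M=\pm1$ and two states $|e_\pm\rangle$ with $M=0$. Measured from the doublet, $|e_+\rangle$ has energy $\kappa-U$ and $|e_-\rangle$ has energy $-\kappa$. The other twelve levels lie below $-\Omega/2$.

(ii) These scales satisfy $c/\Omega\le\kappa\le2$ and $c\,\Omega^{-3}\le U\le A\kappa\,\Omega^{-2}$.

(iii) In these four states, up to errors $O(1/\Omega)$, the inner pair is in $|+\rangle$. The outer pair is in $|{\uparrow\uparrow}\rangle$, $|{\downarrow\downarrow}\rangle$, and $|\pm\rangle$, respectively.

The trimer consists of three equally spaced spins with nearest-neighbor coupling $\kappa/4$. Its polarized states form a doublet with $M=\pm\frac32$ and zero energy. In each sector $M=\pm\frac12$, its Hamiltonian is $\kappa\mathsf T/4$, where
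$$
\mathsf T=\begin{pmatrix}0&1&2^{-\alpha}\\1&0&1\\2^{-\alpha}&1&0\end{pmatrix}.
$$
Since $\det\mathsf T=2^{1-\alpha}$ and $\|\mathsf T\|\le2$, the corresponding energies $\lambda_a$ satisfy $c\kappa\le|\lambda_a|\le\kappa/2$.

Let $H_{\rm u}$ be the sum of the Hamiltonians of the $n+1$ units, with all doublets at zero energy. If some seed is outside its top four states, the total energy is below $-\Omega/4$. Otherwise, with $n_\pm$ seeds in the states $|e_\pm\rangle$, the energy is
$$
(n_+-n_-)\kappa-n_+U+\lambda,\qquad\lambda\in\{0,\lambda_1,\lambda_2,\lambda_3\}.
$$
By (ii), $nU/\kappa\to0$. The energy therefore has modulus at least $U$ unless $n_+=n_-=0$ and $\lambda=0$. So the kernel of $H_{\rm u}$ is the product of the $n+1$ doublets, and its gap is at least $U$. We write $\tau_i^z$ for the orientation of doublet $i$.

#### 2. The links

Let $R'$ be the largest odd integer not exceeding $R$. Between consecutive units we insert $(R'-1)/2$ pairs of *spacer* spins. We omit all couplings that involve spacers until Sec. V A 4.

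The facing end spins of consecutive units are then $R'$ steps apart, so they interact. If $R'=R-1$, each of them also interacts, more weakly, with the second spin of the other unit. There are no other couplings between units. We choose the distances so that the end-to-end coupling is $J$ between seeds and $J_0$ between the last seed and the trimer.

Let $V$ be the sum of these links, and apply Eq. (6) to $H_{\rm u}+V$. A link changes the magnetization of both its units by one, which takes a seed out of its doublet. The first-order term therefore vanishes. Second-order terms involving two different links vanish too, since some seed is touched by only one of them.

By (iii), raising or lowering an inner spin has matrix elements $O(1/\Omega)$ among the top four states. Only the outer spins contribute at leading order.

*Seed–seed links.* The intermediate states $|e_+e_-\rangle$ and $|e_-e_+\rangle$ have energy $-U$. All other intermediate energies have modulus at least $\kappa$.

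The link sends $|{\Uparrow\Downarrow}\rangle$ to outer-pair states $|{\uparrow\downarrow}\rangle|{\uparrow\downarrow}\rangle$, and it sends $|{\Downarrow\Uparrow}\rangle$ to $|{\downarrow\uparrow}\rangle|{\downarrow\uparrow}\rangle$. The components at energy $-U$ are, respectively,
$$
\pm\tfrac J2\big(|e_+e_-\rangle+|e_-e_+\rangle\big)+O(J/\Omega).
$$
Parallel doublets have no such component, by conservation of $M$. The link therefore contributes
$$
\frac{J^2}{U}\big[\mathcal P_i+O(1/\Omega)\big], \tag{10}
$$
where $\mathcal P_i$ projects the doublets $i$ and $i+1$ onto their singlet.

*The seed–trimer link.* Two steps cannot reverse a superspin-$\frac32$, so this contribution is diagonal. For parallel doublets, the intermediate seed has $M=\pm2$, and the energy shift is $O(J_0^2/\Omega)$.

For antiparallel doublets, the seed passes through $|e_+\rangle$ or $|e_-\rangle$, each with weight $\frac12+O(1/\Omega)$. Its end spin couples to the trimer through a vector $J_0\xi$, where $\xi=(1,\xi_2,0)$ and $0\le\xi_2\le1$. Let $\xi_{(a)}$ be the components of $\xi$ in the eigenbasis of $\mathsf T$. Up to an error $O(J_0^2/\kappa\Omega)$, the shift is
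$$
-\frac{J_0^2}{2}\sum_a\xi_{(a)}^2\Big(\frac1{\lambda_a+\kappa}+\frac1{\lambda_a-\kappa}\Big)=\frac{\zeta J_0^2}{\kappa},\qquad\zeta=\sum_{j\ \rm odd}4^{-j}\,\xi^{T}\mathsf T^j\xi. \tag{11}
$$
Every term of $\zeta$ is nonnegative, and $(\mathsf T^3)_{11}=2^{1-\alpha}$. Hence $2^{-5-\alpha}\le\zeta\le2$.

#### 3. The isolated doublet

Choose
$$
J_0=\Omega^{-8},\qquad\varepsilon=\zeta J_0^2/\kappa\ \ge\ c\,\Omega^{-16},\qquad J=\sqrt{\varepsilon U}\ \le\ J_0 .
$$
Then $\|V\|\le3nJ_0\ll U$. The remainder in Eq. (6) is $O(n^3\Omega^{-18})=O(\varepsilon n^{-5})$. The errors in Eqs. (10) and (11) sum to $O(\varepsilon n/\Omega)=O(\varepsilon n^{-3})$. Therefore
$$
H_{\rm eff}=\varepsilon\big[\mathcal K+O(n^{-3})\big],\qquad\mathcal K=\sum_{i=1}^{n-1}\mathcal P_i+\tfrac12\big(1-\tau_n^z\tau_{n+1}^z\big). \tag{12}
$$
Appendix B shows that the kernel of $\mathcal K$ is spanned by the two fully aligned states, and that its gap is at least $1/(4n^2)$.

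The aligned states are the only doublet configurations with $M=\pm(n+\frac32)$. They are thus exact eigenvectors of $H_{\rm eff}$, and the spin flip makes them degenerate. The corresponding level of $H_{\rm u}+V$ is isolated by at least $\varepsilon/(8n^2)\ge c\,n^{-66}$.

#### 4. The spacers

Give each spacer pair the internal coupling $n^{100}$, and spread the pairs evenly along their link. For large $n$, distinct pairs are at distance at least one from each other and from the units.

Apply Eq. (6) again. The unperturbed operator is now $n^{100}\sum(h+1)$, summed over the spacer pairs. Its kernel has every spacer pair in the singlet $|-\rangle$, and its gap is $n^{100}$. All other terms have total norm $O(n^5)$.

Any exchange term joining a spacer pair to another spin has zero expectation in these singlets. The effective Hamiltonian is therefore $H_{\rm u}+V+O(n^{-90})$, and the doublet survives with gap at least $c\,n^{-66}$.

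All spacings lie between fixed powers of $n$, and the number of spins is $4n+3+(R'-1)n$. This proves Lemma 3. ∎

### B. Averaging over the Positions

We now prove Theorem 1. Take the arrangement of Lemma 3, with $m=n+\frac32$. Shrink it by the factor $n^{-\sigma}$, where
$$
\sigma=\max\{q,\ (q+4+2\alpha)/\alpha\}.
$$
Its spacings $a_i$ then lie in $[n^{-q-\sigma},1]$, and its gap is $G\ge n^{4+2\alpha}$. Let $H_0$ be its Hamiltonian, with the doublet shifted to zero energy.

The expectations $\langle{\Uparrow}|Z_j|{\Uparrow}\rangle$ sum to $2m$ over the cluster. One of its sites therefore has expectation at least $2m/b\ge z:=2/(R+3)$. We choose the interval $I$ so that this site is the probed spin.

Set $p=(q+\sigma)(\alpha+1)+2$, and consider the following event:

- The spacings inside $I$ lie in the windows $[a_i,\ a_i+n^{-p}]$.
- The next $\lceil m^2\rceil+R$ spacings on each side are at least $n^{-2}$.

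If $\delta\le n^{-p}$ and $N$ is large, its probability is at least
$$
\tfrac12\,(e^{-3}n^{-p})^{b-1}\,(1-2n^{-2})^{O(n^2)}\ \ge\ e^{-An\log n}. \tag{13}
$$

On this event, each coupling inside $I$ differs from its ideal value by $O(n^{-2})$. The terms inside $I$ thus differ from the ideal Hamiltonian by at most $1$ in norm, and we include the difference in $W$. The remaining $O(n^2)$ terms of $W$ and $W'$ each have norm at most $n^{2\alpha}$. Hence Lemma 2 applies with $w=An^{2+2\alpha}$ and $\rho\le1/n$.

The projector $Q$ has the same rank as $P$, so $\|Q\|_2^2=2^{-b}$. The difference $Q-P$ has at most twice that rank, which gives
$$
\langle Z_j,Q\rangle\ \ge\ 2^{-b}(z-4\rho).
$$
For $t\le n^{n^2/(3R)}$, Eq. (7) gives
$$
2^b\,t\,\|[H,Q]\|\ \le\ A\,2^b\,n^{3+2\alpha}\,n^{-n^2/(6R)},
$$
which tends to zero as $n\to\infty$. For large $n$, Lemma 1 then yields $\mu([-t^{-1},t^{-1}])\ge2^{-b}z^2/4$ on our event. Combining this with Eqs. (2) and (13),
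$$
\overline{C_{\rm av}}(t)\ \ge\ e^{-An\log n}\qquad\text{for }\ \log t\le\frac{n^2\log n}{3R}.
$$

Given a large $t$, take the smallest $n$ satisfying the last condition. Then $n\le\log t$ and $n\log n\le A\sqrt{\log t\,\log\log t}$. The requirement $\delta\le n^{-p}$ holds whenever $t\le\exp(\delta^{-1/p})$. This proves Theorem 1. ∎

### C. Adding $ZZ$ Interactions

Theorem 1 also holds, for every $R\ge1$, if $h_{jk}$ is replaced by $h_{jk}+\frac\Delta2Z_jZ_k$ with $|\Delta|>1$. The constants then depend on $\Delta$ as well.

To see this, take $\Delta<-1$; for $\Delta>1$, apply the argument to $-H$. The operator $h_{jk}+\frac\Delta2(Z_jZ_k-1)$ vanishes on parallel spins and is at least $|\Delta|-1$ on antiparallel spins. The polarized states of $2n+3$ spins at unit spacing therefore form a doublet with gap at least $|\Delta|-1$. This replaces Lemma 3, and the rest of the proof is unchanged.

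## VI. The Long-Range Model

Without truncation, a cluster couples directly to arbitrarily distant strong pairs, and Lemma 2 does not apply. We use the smallest superspin instead, a single close pair. Such pairs also act as traps in rate-equation treatments of dipolar networks [20]. Here we treat the unitary dynamics.

Let $\theta=d/\alpha<1$, and let $\Omega$ be a large parameter. Label the probed spin by $0$. Consider the event that one further spin, labeled $1$, lies within distance $\Omega^{-1/\alpha}$ of the origin, and that no other lies within distance $2$. This event has probability at least $c\,\Omega^{-\theta}$. Conditioned on it, the remaining spins form a Poisson process at distances $r_k\ge2$.

Write
$$
H=J_{01}h_{01}+\sum_kV_k+H',\qquad V_k=J_{0k}h_{0k}+J_{1k}h_{1k},
$$
where $H'$ couples the remaining spins to each other. Let $Q_0=(Z_0+Z_1)/2$ and $B_k=[V_k,Q_0]$.

The operator $B_k$ only connects parallel states of the pair, where $h_{01}=0$, with antiparallel states, where $h_{01}=\pm1$. Hence $[h_{01},[h_{01},B_k]]=B_k$. The operator $D_k=-J_{01}^{-1}[h_{01},B_k]$ therefore satisfies
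$$
[J_{01}h_{01},D_k]=-B_k,\qquad\|B_k\|\le Ar_k^{-\alpha},\qquad\|D_k\|\le Ar_k^{-\alpha}/\Omega .
$$

Let $\Gamma_k$ be the sum of the couplings of spin $k$ in $H'$. We dress the pair only with those spins that are slower than $\Omega$:
$$
Q=Q_0+\sum_{k:\,\Gamma_k\le\Omega}D_k .
$$
Then
$$
[H,Q]=\sum_{k:\,\Gamma_k>\Omega}B_k+\sum_{k:\,\Gamma_k\le\Omega}\Big[\sum_lV_l+H',\ D_k\Big].
$$
Define $\Sigma=\sum_kr_k^{-\alpha}$ and $\Xi=\sum_kr_k^{-\alpha}\min(\Gamma_k,\Omega)$. Since $\|[H',D_k]\|\le2\Gamma_k\|D_k\|$, we obtain
$$
\|[H,Q]\|\le\frac A\Omega(\Sigma^2+\Xi),\qquad\|Q-Q_0\|\le\frac{A\Sigma}{\Omega}. \tag{14}
$$

It remains to bound $\Sigma$ and $\Xi$ under the conditional law. The mean of $\Sigma$ is bounded because $\alpha>d$.

For $\Xi$, we use the subadditivity of $\min(\cdot,y)$ and the integral $\int\min(|x|^{-\alpha},y)\,d^dx\le Ay^{1-\theta}$. The Poisson formula for the mean of a sum over distinct pairs gives, for $1\le y\le\Omega$,
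$$
\overline{\min(\Xi,y)}\ \le\ A\int_{|x|\ge2}|x|^{-\alpha}\min\big(\Omega,\ y|x|^\alpha\big)^{1-\theta}\,d^dx\ \le\ A\,y^{1-\theta}\log\Omega .
$$
The logarithm comes from the region $|x|\le(\Omega/y)^{1/\alpha}$, where the integrand is $y^{1-\theta}|x|^{-d}$. The remaining region contributes $O(y^{1-\theta})$.

By Markov's inequality, with conditional probability at least $\frac12$, we have both $\Sigma\le A$ and $\Xi\le A(\log\Omega)^{1/\theta}$.

Now take $\Omega=A't(\log t)^{1/\theta}$, with $A'$ a sufficiently large constant. For large $t$, Eq. (14) gives
$$
t\,\|[H,Q]\|\le0.2,\qquad\langle Z_0,Q\rangle\ge0.4,\qquad\|Q\|_2\le1 .
$$
By Lemma 1, $\mu([-t^{-1},t^{-1}])\ge0.04$. This occurs with probability at least $c\,\Omega^{-\theta}$, which is of order $t^{-\theta}/\log t$. Equation (2) completes the proof of Theorem 2. ∎

## VII. Conclusion

We have proved slower-than-power-law relaxation in interacting $XX+YY$ chains with Poisson positions, for every decay exponent and every finite range $R\ge2$. This places the qualitative prediction of Ref. [3] on a rigorous footing for these chains. The proof also shows that such relaxation does not require an infinite-randomness fixed point. Rare large superspins produce it whatever the typical dynamics may be.

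Several questions remain open.

- **The asymptotic form.** Our results are lower bounds on a time average. They neither establish nor exclude the $1/\log^2t$ law, and they do not decide whether $\overline C(t)$ has a nonzero plateau.
- **A fixed hard core.** For $\delta>0$, Theorem 1 covers only times up to $\exp(\delta^{-c})$, because the hard core limits the gap of a superspin. We have not optimized the constants and make no numerical claim at $\delta=1/40$.
- **Untruncated interactions.** Theorem 2 rules out a diffusive tail for $\alpha>\max\{2,d\}$ and Poisson positions. It leaves open whether the true decay is a power law or slower.

## Appendix A: Spectrum of a Seed

Label the spins of a seed $1,2,3,4$, and let $r=\Omega^{-1/\alpha}$. The couplings are
$$
J_{23}=\Omega,\qquad J_{12}=J_{34}=1,\qquad J_{13}=J_{24}=\beta=(1+r)^{-\alpha},\qquad J_{14}=\gamma .
$$
Here $\gamma=0$ for $R=2$, and $\gamma=(2+r)^{-\alpha}$ for $R\ge3$. Note that $\beta\ge2^{-\alpha}$.

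Set $u=1+\beta$ and $v=1-\beta$. Let $\mathsf i^+_{s}$ and $\mathsf i^+_{a}$ be the symmetric and antisymmetric combinations $(\sigma_2^+\pm\sigma_3^+)/\sqrt2$. Define $\mathsf o^+_{s,a}$ in the same way for the spins $1$ and $4$, and let a minus superscript denote the adjoint. Then
$$
H_{\rm seed}=\Omega h_{23}+\gamma h_{14}+\big(u\,\mathsf o_s^+\mathsf i_s^-+v\,\mathsf o_a^+\mathsf i_a^-+\mathrm{h.c.}\big).
$$
We write states as $|\text{inner};\text{outer}\rangle$.

Since $H_{\rm seed}=\Omega h_{23}+O(1)$, exactly four levels equal $\Omega+O(1)$, and the others are at most $O(1)$. The four top states lie within $O(1/\Omega)$ of the subspace with the inner pair in $|+\rangle$. They are distinguished by $M$ and by reflection parity, which proves (iii).

Let $f(x)=\sqrt{x^2+4u^2}-x$. We compute the four top energies.

*The doublet.* The states $|+;\uparrow\uparrow\rangle$ and $|{\uparrow\uparrow};+\rangle$ span an invariant subspace. Their diagonal energies are $\Omega$ and $\gamma$, and their coupling is $u$. The upper level is
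$$
E_*=\Omega+\tfrac12f(\Omega-\gamma).
$$
The spin flip gives its partner with $M=-1$.

*The state $e_-$.* The state $|+;-\rangle$ is an exact eigenstate, with energy $E_-=\Omega-\gamma$.

*The state $e_+$.* Put $x=\Omega+\gamma$. The states $|+;+\rangle$ and $|-;-\rangle$ have diagonal energies $x$ and $-x$. They couple only to $(|{\uparrow\uparrow};\downarrow\downarrow\rangle+|{\downarrow\downarrow};\uparrow\uparrow\rangle)/\sqrt2$, with amplitudes $\sqrt2u$ and $-\sqrt2v$. Thus $E_+$ is the largest root of
$$
F(E)=E(E^2-x^2)-2u^2(E+x)-2v^2(E-x).
$$
Direct substitution gives
$$
F\big(x+f(x)\big)=2(u^2-v^2)f(x)=8\beta f(x),
$$
which lies between $c/\Omega$ and $A/\Omega$. Within $O(1)$ of $\Omega$, we have $F'(E)=2\Omega^2+O(\Omega)$. By the mean value theorem,
$$
E_+=x+f(x)-\eta,\qquad c\,\Omega^{-3}\le\eta\le A\,\Omega^{-3}.
$$

The quantities in (i) are therefore
$$
\kappa=E_*-E_-=\gamma+\tfrac12f(\Omega-\gamma),\qquad U=2E_*-E_+-E_-=f(\Omega-\gamma)-f(\Omega+\gamma)+\eta .
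$$
The function $f$ is decreasing, with $f\asymp\Omega^{-1}$ and $|f'|=O(\Omega^{-2})$ near $\Omega$. Hence $\gamma+c/\Omega\le\kappa\le2$, and
$$
c\,\Omega^{-3}\ \le\ U\ \le\ A(\gamma\,\Omega^{-2}+\Omega^{-3})\ \le\ A\kappa\,\Omega^{-2}.
$$
This proves (ii).

The lower bound on $U$ requires $\beta>0$, that is, an interaction beyond the nearest neighbors. For free fermions $U$ would vanish, and the construction would fail.

## Appendix B: Gap of the Pinned Ferromagnet

The operator $\mathcal K$ in Eq. (12) conserves $\tau_{n+1}^z$. By symmetry, take $\tau_{n+1}^z=1$. With $\pi_i=(1-\tau_i^z)/2$, we then have $\mathcal K=\sum_{i<n}\mathcal P_i+\pi_n$. This operator annihilates the aligned state.

The operator $1-2\mathcal P_i$ swaps the doublets $i$ and $i+1$. For any state $\psi$, therefore,
$$
\|\pi_i\psi\|=\|\pi_{i+1}(1-2\mathcal P_i)\psi\|\le\|\pi_{i+1}\psi\|+2\|\mathcal P_i\psi\| .
$$
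Iterating up to $i=n$ and using Cauchy–Schwarz gives $\|\pi_i\psi\|^2\le4n\,\langle\psi|\mathcal K|\psi\rangle$.

If $\psi$ is normalized and orthogonal to the aligned state, then $\sum_{i\le n}\|\pi_i\psi\|^2\ge1$. Hence $\langle\psi|\mathcal K|\psi\rangle\ge1/(4n^2)$.
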